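\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\pp}{{p(\cdot)}}
\newcommand{\cpp}{{p'(\cdot)}}
\newcommand{\Lpp}{L^\pp}
\newcommand{\A}{\mathcal{A}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\scrWpp}{\mathscr{W}^{1,\pp}}

\begin{document}

\title[Matrix weighted convolution inequalities]
{A Short Proof of the Convolution Inequality in Matrix Weighted,
Variable Lebesgue Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the theorem of Cruz-Uribe and
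Penrod that approximate identities are uniformly bounded and converge
in $\Lpp(W,\Omega)$ when $\pp$ is log-H\"older continuous and $W$ is a
matrix $\A_\pp$ weight. We show that the norms of a function over all
cubes are controlled by one finite measure. The convolution inequality
then follows from H\"older's inequality and Tonelli's theorem, without
duality, property $\calG$, or a decomposition into cubes. The proof
includes the case $p_-=1$, and the bound is linear in $[W]_{\A_\pp}$ and
independent of the size of the matrix. As an application, we recover the
$H=W$ theorems for the associated Sobolev spaces.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we give an elementary proof that approximate identities
converge in matrix weighted, variable Lebesgue spaces. For constant
exponents this result is due to Cruz-Uribe, Moen, and Rodney~\cite{CMR}.
Cruz-Uribe and Penrod~\cite{CP} introduced the matrix $\A_\pp$ weights,
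which generalize the scalar weights of~\cite{CFN12}, and proved it for
log-H\"older continuous exponents. Maximal operators and singular
integrals on these spaces have since been treated by Nieraeth and
Penrod~\cite{NP}. For background on variable Lebesgue spaces,
see~\cite{CF,DHHR}; our proofs use no results from these books.

We need a few definitions to state the theorem. Let
$\Omega\subseteq\R^n$ be a measurable set of positive measure. For a
measurable exponent $\pp:\Omega\to[1,\infty]$, put
\[
 \rho_\pp(F)=\int_{\{p<\infty\}}|F(x)|^{p(x)}\,dx
   +\|F\|_{L^\infty(\{p=\infty\})},\qquad
 \|F\|_\pp=\inf\{\lambda>0:\rho_\pp(F/\lambda)\le1\}.
\]
The essential infimum and supremum of $\pp$ are $p_-$ and $p_+$, and
$\cpp$ is the pointwise conjugate exponent. We write
$\pp\in LH(\Omega)$ if $\pp:\Omega\to[1,\infty)$ and there are
constants $C_0,C_\infty,p_\infty\ge0$ such that, for $x,y\in\Omega$,
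\begin{align}
 |p(x)-p(y)|&\le\frac{C_0}{\log(1/|x-y|)}
   \quad\text{if } 0<|x-y|<1/2,\label{LH0}\\
 |p(x)-p_\infty|&\le\frac{C_\infty}{\log(e+|x|)}.\label{LHinf}
\end{align}
In particular, $1\le p_-\le p_+<\infty$.

A matrix weight $W$ is a measurable function on $\Omega$ whose values
are, almost everywhere, symmetric and positive definite $d\times d$
matrices. The space $\Lpp(W,\Omega)$ consists of the measurable
$\vf:\Omega\to\R^d$ for which
$\|\vf\|_{\Lpp(W,\Omega)}=\||W\vf|\|_\pp$ is finite. We write
$W\in\A_\pp$ if
\begin{equation}\label{Ap}
 [W]_{\A_\pp}=\sup_Q|Q|^{-1}
 \Big\|\big\||W(x)W^{-1}(\cdot)|_\op\,\chi_Q(\cdot)\big\|_\cpp
 \,\chi_Q(x)\Big\|_\pp<\infty .
\end{equation}
Here $Q$ runs over the cubes in $\R^n$, both norms are taken over
$\Omega$, and the outer norm is in the variable $x$.

\begin{remark}
In~\cite{CP} the weight is assumed to satisfy the $\A_\pp$ condition
beyond $\Omega$, and the proof applies the condition to cubes covering
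$\R^n$. Restricting a weight does not increase~\eqref{Ap}, so our
definition includes this setting. For~\eqref{bound} below, it would not
be enough to test only the cubes contained in $\Omega$. To see this,
take $\Omega=(0,1)\cup(2,3)$, $\pp=2$, $W=\chi_{(0,1)}+M\chi_{(2,3)}$
and $f=\chi_{(0,1)}$, and let $M\to\infty$.
\end{remark}

Our main goal is a new proof of the following result,
\cite[Theorem~1.3]{CP}.

\begin{theorem}\label{main}
Let $\pp\in LH(\Omega)$ and $W\in\A_\pp$. Suppose that
$\phi\in C_c^\infty(B(0,1))$ is nonnegative, radial and decreasing, and
has integral $1$. Put $\phi_t(x)=t^{-n}\phi(x/t)$. Then each
$\vf\in\Lpp(W,\Omega)$ satisfies
\begin{equation}\label{bound}
 \sup_{t>0}\|\phi_t*\vf\|_{\Lpp(W,\Omega)}
 \le C\,[W]_{\A_\pp}\|\vf\|_{\Lpp(W,\Omega)},
\end{equation}
where $C$ depends only on $n$, $C_0$ and $C_\infty$, and
\begin{equation}\label{limit}
 \lim_{t\to0}\|\phi_t*\vf-\vf\|_{\Lpp(W,\Omega)}=0.
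\end{equation}
\end{theorem}

In~\cite{CP}, inequality~\eqref{bound} is proved by extending $\pp$ to
$\R^n$, dualizing the norm, and cutting $\R^n$ into cubes. The pieces
are summed using Berezhnoi's property $\calG$~\cite{B}: for disjoint
cubes,
\begin{equation}\label{G}
 \sum_Q\|F\chi_Q\|_\pp\|G\chi_Q\|_\cpp\le C\|F\|_\pp\|G\|_\cpp .
\end{equation}
This is the step that needs log-H\"older continuity, and it is quoted
from~\cite[Theorem~7.3.22]{DHHR}. The limit~\eqref{limit} is then
deduced from the density of $C_c^\infty$, which rests on a measurable
diagonalization of $W$ and on two earlier density theorems.
Property $\calG$ plays the same role in later work on Banach function
spaces by Nieraeth~\cite{N} and by \c{C}etin, Cruz-Uribe, and
Rodney~\cite{CCR}: it is the means of passing from one cube to a
disjoint family. When $p_->1$, a uniform bound on $\R^n$ also follows
from the maximal inequality in~\cite{NP}. That is a much deeper result,
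and it does not give the linear dependence on $[W]_{\A_\pp}$.

Our approach is to imitate a feature of constant exponents. If $\pp=p$,
then $\|F\chi_Q\|_p=\mu(Q)^{1/p}$, where $d\mu=|F|^p\,dx$. In
Lemma~\ref{measure} we show that this survives as an inequality for
log-H\"older exponents, once a fixed integrable function is added to the
density of $\mu$. The exponent may be evaluated at any point of $Q$.
One use of H\"older's inequality and one change in the order of
integration then bound the moving averages of $\vf$, and~\eqref{bound}
follows. For~\eqref{limit} we only need to truncate $\vf$ and use
dominated convergence.

\begin{remark}
The ingredients of Lemma~\ref{measure} are classical. The
estimate~\eqref{osc} in its proof is a variant of Diening's inequality
$|Q|^{\inf_Qp-\sup_Qp}\le C$~\cite{D} and of its weighted form
in~\cite{CFN12}. The use of a fixed integrable function to absorb small
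values goes back to~\cite{CFN03,Ne}; see also~\cite[Chapter~4]{DHHR}.
Recently, Gon\c{c}alves, Oikari, and Roberts~\cite{GOR} used local
modular estimates with summable errors to study the maximal operator for
scalar weights and $p_->1$. The reduction of a radial kernel to averages
is standard, and is also used in~\cite{CMR,CP}. Our contribution is to
put the log-H\"older estimates in the form of Lemma~\ref{measure} and to
derive Proposition~\ref{average} directly from it.
\end{remark}

\medskip

As an application, we recover the density theorems
of~\cite[Theorems~1.4 and~1.6, Corollary~1.8]{CP}. Let $\Omega$ be open
and let $v=|W|_\op$. The spaces $\scrWpp(W,\Omega)$ and, when $d=n$,
$\scrWpp(v,W,\Omega)$ consist of the weakly differentiable functions
$\vf:\Omega\to\R^d$ and $f:\Omega\to\R$ for which the respective norms
\[
 \||W\vf|\|_\pp+\||WD\vf|_\op\|_\pp
 \qquad\text{and}\qquad
 \|vf\|_\pp+\||W\nabla f|\|_\pp
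\]
are finite. Here $D\vf$ is the Jacobian matrix.

\begin{theorem}\label{HW}
Let $\Omega$ be open, $\pp\in LH(\Omega)$ and $W\in\A_\pp$. In each of
the spaces $\scrWpp(W,\Omega)$ and $\scrWpp(v,W,\Omega)$, the smooth
functions belonging to the space are dense. If $\Omega=\R^n$, so are the
smooth functions of compact support.
\end{theorem}

The paper proceeds as follows. Section~\ref{sec:prelim} contains the
facts we need about variable Lebesgue spaces. In Section~\ref{sec:Ap} we
estimate moving averages, and in Section~\ref{sec:conv} we prove
Theorem~\ref{main}. Theorem~\ref{HW} is proved in Section~\ref{sec:HW}.

Throughout, cubes have sides parallel to the axes, and
$Q(x,r)=x+(-r,r)^n$. Functions on $\Omega$ are extended by zero when
they are integrated over subsets of $\R^n$. We abbreviate $\rho_\pp$ to
$\rho$ and $[W]_{\A_\pp}$ to $[W]$. The symbol $C(n)$ stands for a
positive constant, depending only on $n$, that need not be the same at
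each appearance.

\section{Preliminaries}\label{sec:prelim}

In this section, we prove two lemmas about unweighted norms. By the
monotone convergence theorem, for any exponent and any $\lambda>0$,
\begin{equation}\label{unit}
 \|F\|_\pp\le\lambda\quad\text{if and only if}\quad
 \rho_\pp(F/\lambda)\le1.
\end{equation}
With Tonelli's theorem, this shows that the norm in one variable of a
jointly measurable function is measurable in the other. Our first lemma
is standard.

\begin{lemma}\label{basic}
Suppose $p_+<\infty$.
\begin{enumerate}
\item[(a)] $\int_\Omega|FG|\,dx\le2\|F\|_\pp\|G\|_\cpp$.
\item[(b)] If $F_j\to0$ a.e., $|F_j|\le G$, and $\|G\|_\pp<\infty$, then
$\|F_j\|_\pp\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) we may assume that both norms equal $1$. Where $p(x)>1$ we have
$|FG|\le|F|^{p(x)}+|G|^{p'(x)}$, and where $p(x)=1$ we have
$|FG|\le|F|$ a.e. Now integrate and use~\eqref{unit}. In (b), for every
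$\lambda>0$ we have $\rho(G/\lambda)<\infty$, since $p_+<\infty$. Hence
$\rho(F_j/\lambda)\to0$ by dominated convergence.
\end{proof}

The next lemma is the only place where log-H\"older continuity is used.

\begin{lemma}\label{measure}
Given $\pp\in LH(\Omega)$, there is a constant $A=A(n,C_0,C_\infty)$
with the following property. If $\|F\|_\pp\le1$, then there is a measure
$\mu$ on $\R^n$, with $\mu(\R^n)\le1$, such that for every cube $Q$ and
every $x\in Q\cap\Omega$,
\[
 \|F\chi_Q\|_\pp\le A\,\mu(Q)^{1/p(x)}.
\]
\end{lemma}

\begin{proof}
Define
\[
 \mu(E)=\frac12\int_{E\cap\Omega}|F(z)|^{p(z)}\,dz
   +c\int_E\frac{dz}{(1+|z|)^{n+1}},
\]
where $c=c(n)$ gives the second term total mass $1/2$. We claim that,
with $L=C(n)(C_0+C_\infty)$,
\begin{equation}\label{osc}
 |p(x)-p(y)|\log\frac1{\mu(Q)}\le L,\qquad x,y\in Q\cap\Omega .
\end{equation}
We may assume that $x\ne y$ and, by symmetry, that $|x|\le|y|$. Let
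$\delta=\min(|x-y|,1)$. Contracting $Q$ toward $x$ gives a subcube of
diameter $\delta$ that contains $x$. On this subcube $1+|z|\le e+|x|$,
so the second term of $\mu$ yields
\[
 \log\frac1{\mu(Q)}\le C(n)+n\log\frac1\delta+(n+1)\log(e+|x|).
\]
Multiply by $|p(x)-p(y)|$. Since $|x|\le|y|$, \eqref{LHinf} gives
\[
 |p(x)-p(y)|\le\frac{2C_\infty}{\log(e+|x|)}\le2C_\infty .
\]
This controls the first and third terms, and also the second if
$\delta\ge1/2$. If $\delta<1/2$, the second term contributes at most
$nC_0$ by~\eqref{LH0}. This proves~\eqref{osc}.

Now fix $x\in Q\cap\Omega$ and let $\lambda=2e^L\mu(Q)^{1/p(x)}$. For
$y\in Q\cap\Omega$ we have $|1/p(x)-1/p(y)|\le|p(x)-p(y)|$,
so~\eqref{osc} gives $\lambda\ge2\mu(Q)^{1/p(y)}$. Hence
$\lambda^{p(y)}\ge2\mu(Q)$, and
\[
 \rho(F\chi_Q/\lambda)
 \le\frac1{2\mu(Q)}\int_{Q\cap\Omega}|F(y)|^{p(y)}\,dy\le1 .
\]
Thus the lemma holds with $A=2e^L$.
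\end{proof}

\begin{remark}
Although we do not need property $\calG$, the lemma also explains it. If
$p_->1$, then $\cpp\in LH(\Omega)$. Given $F$ and $G$ of norm one, let
$\mu$ and $\nu$ be the corresponding measures. Using the same point $x$
for both, we bound each term of~\eqref{G} by
$C\mu(Q)^{1/p(x)}\nu(Q)^{1/p'(x)}\le C(\mu(Q)+\nu(Q))$, and these bounds
sum to at most $2C$.
\end{remark}

\section{Matrix $\A_\pp$ and Moving Averages}\label{sec:Ap}

In this section, we draw two consequences from the $\A_\pp$ condition.
The first is a quantitative form of~\cite[Proposition~4.8]{CP}.

\begin{lemma}\label{scalar}
If $W\in\A_\pp$ and $v=|W|_\op$, then $v$ is a $1\times1$ weight in
$\A_\pp$ and $0<[v]\le[W]$. Moreover, $\|v\chi_Q\|_\pp<\infty$ for every
cube $Q$.
\end{lemma}

\begin{proof}
Since $v(x)v(y)^{-1}\le|W(x)W^{-1}(y)|_\op$, we have
\[
 |Q|^{-1}\|v\chi_Q\|_\pp\|v^{-1}\chi_Q\|_\cpp\le[W].
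\]
If $|Q\cap\Omega|>0$, both norms on the left are positive, and so both
are finite.
\end{proof}

The second is our main estimate. For $r>0$ and $x\in\Omega$, define
\[
 T_r\vf(x)=\frac1{(2r)^n}\int_{Q(x,r)}|W(x)\vf(y)|\,dy .
\]

\begin{prop}\label{average}
Let $\pp\in LH(\Omega)$ and $W\in\A_\pp$, and put $K=2^{n+1}A[W]$. If
$\|\vf\|_{\Lpp(W,\Omega)}\le1$, then $\rho(T_r\vf/K)\le1$ for every
$r>0$.
\end{prop}

\begin{proof}
Let $F=|W\vf|$, and let $\mu$ be the measure given by
Lemma~\ref{measure}. Define
\[
 h(x)=\frac{1}{(4r)^n[W]}\,
 \big\||W(x)W^{-1}(\cdot)|_\op\,\chi_{Q(x,r)}(\cdot)\big\|_\cpp .
\]
If $x\in Q(z,r)$, then $Q(x,r)\subset Q(z,2r)$. Therefore, \eqref{Ap}
for the cube $Q(z,2r)$ and~\eqref{unit} give
\begin{equation}\label{local}
 \int_{Q(z,r)\cap\Omega}h(x)^{p(x)}\,dx\le1,\qquad z\in\R^n .
\end{equation}
Since $|W(x)\vf(y)|\le|W(x)W^{-1}(y)|_\op F(y)$, Lemmas~\ref{basic}(a)
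and~\ref{measure} show that for a.e.\ $x\in\Omega$,
\[
 T_r\vf(x)\le2^{n+1}[W]\,h(x)\,\|F\chi_{Q(x,r)}\|_\pp
 \le K\,h(x)\,\mu(Q(x,r))^{1/p(x)} .
\]
Finally, $z\in Q(x,r)$ exactly when $x\in Q(z,r)$. By Tonelli's theorem
and~\eqref{local},
\[
 \rho(T_r\vf/K)\le\int_\Omega h(x)^{p(x)}\mu(Q(x,r))\,dx
 =\int_{\R^n}\int_{Q(z,r)\cap\Omega}h(x)^{p(x)}\,dx\,d\mu(z)\le1.
 \qedhere
\]
\end{proof}

\section{Convergence of Approximate Identities}\label{sec:conv}

In this section, we deduce Theorem~\ref{main} from
Proposition~\ref{average}.

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $\|\vf\|_{\Lpp(W,\Omega)}=1$. By
Proposition~\ref{average}, there is a point $x$ at which $W(x)$ is
invertible and $T_r\vf(x)<\infty$ for all positive integers $r$. Hence
$\vf$ is locally integrable on $\R^n$, and $\phi_t*\vf$ is well defined.

Fix $t>0$. For $0<s<\phi_t(0)$, the set $\{\phi_t>s\}$ is a ball
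$B(0,r(s))$. Since $\int\phi_t=1$, the measure
$d\sigma(s)=|B(0,r(s))|\,ds$ is a probability measure on
$(0,\phi_t(0))$. With $c_n=2^n/|B(0,1)|$, we have
\[
 |W(x)(\phi_t*\vf)(x)|
 \le\int_0^{\phi_t(0)}\int_{B(x,r(s))}|W(x)\vf(y)|\,dy\,ds
 \le c_n\int T_{r(s)}\vf(x)\,d\sigma(s).
\]
Apply Jensen's inequality for each fixed $x$, and then Tonelli's theorem
and Proposition~\ref{average}. This gives
\[
 \rho\bigg(\frac{|W(\phi_t*\vf)|}{c_nK}\bigg)
 \le\int\rho\big(T_{r(s)}\vf/K\big)\,d\sigma(s)\le1,
\]
which is~\eqref{bound} with $C=2^{n+1}c_nA$.

To prove~\eqref{limit}, let $\vg_N=\vf\chi_{E_N}$, where
$E_N=\{x\in Q(0,N):|\vf(x)|\le N\}$. At each Lebesgue point $x$ of
$\vg_N$,
\[
 |\phi_t*\vg_N(x)-\vg_N(x)|
 \le\frac{\phi(0)}{t^n}\int_{B(x,t)}|\vg_N(y)-\vg_N(x)|\,dy\to0
 \quad\text{as }t\to0.
\]
For $t\le1$ we also have
$|W(\phi_t*\vg_N-\vg_N)|\le2Nv\chi_{Q(0,N+1)}$, and the right-hand side
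has finite norm by Lemma~\ref{scalar}. By Lemma~\ref{basic}(b),
$\phi_t*\vg_N\to\vg_N$ in $\Lpp(W,\Omega)$. Applying~\eqref{bound} to
$\vf-\vg_N$, we get
\[
 \limsup_{t\to0}\|\phi_t*\vf-\vf\|_{\Lpp(W,\Omega)}
 \le(1+C[W])\,\big\||W\vf|\chi_{\Omega\setminus E_N}\big\|_\pp .
\]
The last norm tends to $0$ as $N\to\infty$, again by
Lemma~\ref{basic}(b).
\end{proof}

\section{Application: $\mathscr{H}=\mathscr{W}$}\label{sec:HW}

In this section, we prove Theorem~\ref{HW}. As in~\cite{CMR,CP}, the
argument is that of Meyers and Serrin~\cite{MS}. We treat the two spaces
together.

\begin{proof}[Proof of Theorem~\ref{HW}]
Put $S(u)=|Wu|+|WDu|_\op$ in the vector case, and
$S(u)=v|u|+|W\nabla u|$ in the scalar case. The Sobolev norm of $u$ is
comparable to $\|S(u)\|_\pp$. For smooth scalar $\psi$, the product rule
gives
\begin{equation}\label{product}
 S(\psi u)\le(|\psi|+|\nabla\psi|)\,S(u).
\end{equation}

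Fix $u$ in the Sobolev space and $\epsilon>0$. Take a locally finite
cover of $\Omega$ by open cubes $P_j\Subset\Omega$, $j\ge1$, and a
partition of unity $\psi_j\in C_c^\infty(P_j)$. By~\eqref{product},
$u_j=\psi_ju$ is in the Sobolev space. For small $t$, the function
$\phi_t*u_j$ is smooth and compactly supported in $P_j$, and
$\partial_i(\phi_t*u_j)=\phi_t*\partial_iu_j$.

We now apply~\eqref{limit} on the domain $P_j$. In the vector case, apply
it to $u_j$ and to each $\partial_iu_j$, and use that
$\max_i|W\partial_iu|\le|WDu|_\op\le\sum_i|W\partial_iu|$. In the scalar
case, apply it to $\nabla u_j$ with the weight $W$, and to $u_j$ with
the weight $v$, as Lemma~\ref{scalar} allows. In either case we can
choose $t_j$ so that $g_j=\phi_{t_j}*u_j$ is supported in $P_j$ and
$\|S(g_j-u_j)\|_\pp\le2^{-j}\epsilon$. The sum $g=\sum_jg_j$ is locally
finite, so $g$ is smooth and $S(g-u)\le\sum_jS(g_j-u_j)$. By the
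triangle inequality, \eqref{unit} and monotone convergence,
$\|S(g-u)\|_\pp\le\epsilon$.

If $\Omega=\R^n$, fix $\eta\in C_c^\infty(\R^n)$ equal to $1$ near the
origin, and let $\eta_k(x)=\eta(x/k)$. By~\eqref{product} with
$\psi=1-\eta_k$ and Lemma~\ref{basic}(b),
$\|S(g-\eta_kg)\|_\pp\to0$ as $k\to\infty$.
\end{proof}

\begin{remark}
For Theorem~\ref{HW} it is enough to assume~\eqref{Ap} for the cubes
contained in $\Omega$. Indeed, we used Theorem~\ref{main} only on the
cubes $P_j$. For any cube $Q$, the set $Q\cap P_j$ lies in a cube
$Q'\subseteq\overline{P_j}$ with $|Q'|\le|Q|$, so the restriction of $W$
to $P_j$ satisfies~\eqref{Ap}.
\end{remark}

\end{document}
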